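\documentclass[11pt,reqno]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\PP}{\mathbb P}
\newcommand{\CK}{{C\!K}}
\newcommand{\calF}{\mathcal F}
\newcommand{\calG}{\mathcal G}
\newcommand{\calM}{\mathcal M}
\newcommand{\calO}{\mathcal O}
\newcommand{\scA}{\mathscr A}
\newcommand{\scB}{\mathscr B}
\newcommand{\scC}{\mathscr C}
\newcommand{\scS}{\mathscr S}
\newcommand{\scX}{\mathscr X}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Pf}{Pf}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{example}[thm]{Example}

\begin{document}

\title{Degeneracy Loci Classes in $K$-theory by Residues\\
--- A Short Proof of the Determinantal and Pfaffian Formulas ---}
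\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the formulas of Hudson, Ikeda, Matsumura and Naruse
for the connective $K$-theory classes of degeneracy loci in ordinary,
symplectic and odd orthogonal Grassmann bundles. The three formulas are
expansions of one residue, which we identify with the class of the locus by a
single induction. Each step is either Cauchy's formula or a pushforward along a
$\PP^1$-bundle. The proof uses no Kempf--Laksov tower, no Gysin formula in
higher rank and no intersection theory on singular schemes, and it needs the
normality of Schubert varieties in place of the rationality of their
singularities.
\end{abstract}

\tableofcontents

\section{Introduction}

Imposing Schubert conditions on the tautological subbundle of a Grassmann
bundle defines a \emph{degeneracy locus}. Hudson, Ikeda, Matsumura and Naruse
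\cite{HIMN} computed the classes of these loci in types A, B and C. They worked
in connective $K$-theory $\CK^*$, a theory over $\ZZ[\beta]$ which gives the
Chow ring at $\beta=0$ and the Grothendieck ring at $\beta=-1$. Our purpose is
to prove their three formulas, in the same generality, by a simpler argument.

As in \cite{HIMN}, varieties are irreducible and quasi-projective over an
algebraically closed field of characteristic zero. Pullbacks of vector bundles
are not indicated.

\subsection{The determinantal formula}
Let $E$ be a vector bundle of rank $n$ on a smooth variety $X$, with a complete
flag of subbundles $F^\ell$ of corank $\ell$. Let $U$ be the tautological
bundle on the Grassmann bundle of rank $d$ subbundles of $E$. A partition
$\lambda$ inside the $d\times(n-d)$ rectangle defines the locus
$\Omega_\lambda$ on which $\dim(U\cap F^{\lambda_i+d-i})\ge i$ for all $i$.
The first formula of \cite{HIMN} is
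\begin{equation}\label{eq:introA}
[\Omega_\lambda]=\det\Big(\sum_{s\ge0}\binom{i-j}{s}\beta^s
\scA^{(\lambda_i+d-i)}_{\lambda_i+j-i+s}\Big)_{1\le i,j\le d},
\end{equation}
where $\scA_m^{(\ell)}=\scS_m(U^\vee-(E/F^\ell)^\vee)$ is a $K$-theoretic Segre
class. At $\beta=0$ it is the formula of Damon \cite{Damon} and Kempf--Laksov
\cite{KL}.

\subsection{Symplectic and odd orthogonal degeneracy loci}
Now let $E$ be symplectic of rank $2n$ (type C) or orthogonal of rank $2n+1$
(type B), and let $U$ be the tautological isotropic subbundle of rank $n-k$.
The loci are indexed by $k$-strict partitions, and the type C formula is a sum
of Pfaffians
\begin{equation}\label{eq:introC}
[\Omega_\lambda]=\sum_{I\subset D(\lambda)_r}\Pf\Big(\sum_{p\ge0,\ p+q\ge0}
f^{ij,I}_{pq}\,\scC^{(\chi_i)}_{\lambda_i+d_i^I+p}\,
\scC^{(\chi_j)}_{\lambda_j+d_j^I+q}\Big)_{1\le i<j\le r'} .
\end{equation}
The notation is explained in Section \ref{sec:formulas}. In type B one inverts
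$2$ and replaces the Segre classes $\scC^{(\ell)}_m$ by modified classes
$\scB^{(\ell)}_m$. The cohomological forerunners of (\ref{eq:introC}) include
Kazarian's formula for $k=0$ \cite{Kaz}, the Giambelli formula of
Buch--Kresch--Tamvakis \cite{BKT2}, and its equivariant version due to
Ikeda--Matsumura \cite{IM}.

\subsection{Earlier proofs}
The proof in \cite{HIMN} follows Kempf--Laksov and Kazarian. One builds a tower
of projective bundles over the Grassmann bundle and cuts out in it, one
condition at a time, a birational model of $\Omega_\lambda$. For non-maximal
isotropic Grassmannians the intermediate loci can be singular, so one has to
show that they are regularly embedded and to compute in Borel--Moore homology.
The class of the model is then pushed down the tower by a Gysin formula. The
result is $[\Omega_\lambda]$ because both the model and $\Omega_\lambda$ have
rational singularities.

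The simplest proof that we know in the literature is Anderson's \cite{And},
based on the method of Anderson--Fulton \cite{AF}. It streamlines the algebra
by raising operators, and it also covers vexillary loci and type D, which we do
not treat. It still passes through the tower, a product formula for a locus in
the tower, the Gysin formula for projective bundles of every rank, and rational
singularities.

\subsection{Method of proof}
We dispense with these four ingredients. Let $p_1<\dots<p_d$ be the ranks of
the members of the flag that define the locus. In all three types we prove
\begin{equation}\label{eq:introRes}
[\Omega_p]=\Res\ \prod_{j=1}^d\frac{e(E/F_{p_j};t_j)}{e(U;t_j)}\cdot
\frac{\prod_{i<j}(t_j\ominus t_i)}{\prod_{(i,j)\in C_p}(t_j\oplus t_i)} .
\end{equation}
Here $\oplus$ is the formal group law, $e(V;t)$ is the top Chern class of $V$
twisted by a formal line bundle, and $C_p$ lists the pairs for which $F_{p_i}$
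is orthogonal to $F_{p_j}$. The induction is governed by $p_1$.
\begin{itemize}
\item If $p_1=1$, the locus lies in a smaller Grassmann bundle. The variable
$t_1$ has one simple pole, and Cauchy's formula reduces (\ref{eq:introRes}) to
the same statement for the smaller bundle.
\item If $p_1>1$, we lower $p_1$ by letting one member of the flag move in a
$\PP^1$. Both sides of (\ref{eq:introRes}) are pushforwards from this
$\PP^1$-bundle. For the right hand side this holds already for the integrand.
\end{itemize}
Every computation takes place in the ring $\CK^*$ of a smooth variety. We quote
the basic properties of $\CK^*$, the standard indexing and the normality of
Schubert varieties, and Schur's Pfaffian identity. No result of \cite{HIMN} or
\cite{And} on degeneracy loci or Gysin maps is used.

Several ideas come from earlier work. The second step is the geometric form of
a left Demazure operator \cite{Dem}, and Lemma \ref{lem:movegeom} is a standard
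argument (compare \cite[\S2]{Brion}). In cohomology, left divided differences
were applied to these formulas by Ikeda--Matsumura \cite{IM} and
Tamvakis--Wilson \cite{TW}. They complete the proof by localization and by a
formula for the class of a point, respectively. Residue or coefficient
expressions for Gysin maps and Grothendieck polynomials appear in
\cite{DP,Dar,NN,RS}. The factor $2+\beta t$ of type B comes from a double
divisor, as it does in \cite{HIMN}. The final expansion into determinants and
Pfaffians is that of \cite{Kaz,HIMN}. What we believe to be new is the first
step and its combination with the second. It removes the need for an initial
formula, and it leaves only one simple reflection to examine for each locus.

\subsection{Organization of the paper}
Section \ref{sec:CK} fixes notation and computes three pushforwards along
$\PP^1$-bundles. Section \ref{sec:res} proves (\ref{eq:introRes}). Section
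\ref{sec:formulas} expands it into (\ref{eq:introA}), (\ref{eq:introC}) and the
type B formula. These are Theorems 3.10, 6.15 and 7.16 of the arXiv version of
\cite{HIMN}.

\section{Residues in connective $K$-theory}\label{sec:CK}

\subsection{Preliminaries}
The functor $\CK^*$ is an oriented cohomology theory on smooth varieties
\cite{LM,DL}. In particular it has pullbacks, projective pushforwards, the
projection formula, and Chern classes with the Whitney formula and the
splitting principle. Pullback to a torsor under a vector bundle is an
isomorphism. Classes of positive degree are nilpotent. We use the sign of
$\beta$ chosen in \cite{HIMN}, opposite to that of \cite{DL}. Thus
$c_1(L\otimes L')=c_1(L)\oplus c_1(L')$ and $c_1(L^\vee)=\overline{c_1(L)}$,
where
\[
u\oplus v=u+v+\beta uv,\qquad \bar u=\frac{-u}{1+\beta u},\qquad
u\ominus v=u\oplus\bar v=\frac{u-v}{1+\beta v}.
\]
We need two further facts about a smooth variety $Y$. See \cite{Cai,DL} and
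\cite[Lemma 6.6.7]{LM}, or the summary in \cite[Appendix A]{And}.
\begin{itemize}
\item[(K1)] Let $\calM^c$ be the category of coherent sheaves on $Y$ supported
in codimension at least $c$. Then $\CK^c(Y)$ is the image of $K_0(\calM^c)$ in
$K_0(\calM^{c-1})$. Flat pullback is induced by $f^*$ and projective
pushforward by $\sum(-1)^iR^if_*$. The class $[\calF]_c$ of $\calF\in\calM^c$
satisfies
\[
[\calF]_{c-1}=-\beta[\calF]_c,\qquad
[L^\vee\otimes\calF]_c=(1+\beta c_1(L))[\calF]_c
\]
for every line bundle $L$. The fundamental class of a closed subscheme $Z$ of
pure codimension $c$ is $[Z]=[\calO_Z]_c$.
\item[(K2)] If a section of a vector bundle $V$ of rank $c$ has zero scheme $Z$
of pure codimension $c$, then $[Z]=c_c(V)$.
\end{itemize}
\emph{Whenever an orthogonal bundle is involved, we tensor $\CK^*$ with
$\ZZ[1/2]$ without changing the notation.} A self-dual line bundle $M$ then has
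$c_1(M)=0$, because $c_1(M)(2+\beta c_1(M))=0$ and the second factor is a unit.

\subsection{Segre classes}
Write $c(V;u)=\sum c_i(V)u^i$. Following \cite{HIMN}, define the Segre classes
of a virtual bundle $V$ by
\begin{equation}\label{eq:segre}
\sum_{m\in\ZZ}\scS_m(V)u^m=\frac1{1+\beta u^{-1}}\,\frac{c(V;\beta)}{c(V;-u)}
=\frac{c(-V^\vee;u+\beta)}{1+\beta u^{-1}},
\end{equation}
where $(1+\beta u^{-1})^{-1}$ is expanded in powers of $u^{-1}$. The second
equality follows from $1+(u+\beta)\bar x=(1-ux)/(1+\beta x)$. The last
numerator is a polynomial in $u+\beta$ with constant term $1$, and
$(u+\beta)/(1+\beta u^{-1})=u$. Hence $\scS_m(V)=0$ for large $m$, and
\begin{equation}\label{eq:negative}
\scS_{-m}(V)=(-\beta)^m\qquad(m\ge0).
\end{equation}

For a vector bundle $V$ with Chern roots $v_1,\dots,v_b$ put
\begin{equation}\label{eq:e}
e(V;t)=\prod_{i=1}^b(t\oplus v_i)=t^b\,c(V;t^{-1}+\beta).
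\end{equation}
This polynomial is multiplicative in exact sequences, and
$e(V;c_1(L))=c_b(L\otimes V)$. By nilpotence it is invertible as a Laurent
polynomial in $t$.

\subsection{Residues}
Let $R=\CK^*(Y)$. We work in the ring $R((t_d))\cdots((t_2))((t_1))$ of
iterated Laurent series, whose elements are Laurent series in $t_1$ with
coefficients in $R((t_d))\cdots((t_2))$. For $i<j$ the element $t_j\oplus t_i$
is a unit, and its inverse is a power series in $t_i$. The element
$t_j\oplus t_j=t_j(2+\beta t_j)$ is a unit when $2$ is. Pullbacks and
pushforwards act on coefficients, and the projection formula remains valid.

\begin{defn}
Let $\Res_tf$ be the coefficient of $t^{-1}$ in $f/(1+\beta t)$, and set
$\Res=\Res_{t_d}\circ\dots\circ\Res_{t_1}$.
\end{defn}

If $h(t)$ is a power series and $a$ is nilpotent, then
$(t-a)^{-1}=\sum_{m\ge0}a^mt^{-m-1}$ gives \emph{Cauchy's formula}
\begin{equation}\label{eq:cauchy}
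\Res_t\frac{h(t)}{t\ominus a}=h(a).
\end{equation}

\subsection{Pushforward along $\PP^1$-bundles}
\begin{lem}\label{lem:P1}
Let $V$ be a vector bundle on a smooth variety $Y$.
\begin{enumerate}
\item[\rm(1)] Suppose that $V$ has rank $2$ and has a line subbundle. Let
$\pi:\PP(V)\to Y$ be its bundle of lines and $S$ the tautological line. Then
\[
\pi_*e(V/S;t)=1,\qquad \pi_*\big(e(V/S;t)\,e(S^\vee;u)\big)=t\oplus u .
\]
\item[\rm(2)] Suppose that $V$ has rank $3$, a nondegenerate symmetric form and
an isotropic line subbundle. Let $\pi$ be its conic bundle of isotropic lines
and $S$ the tautological line. Then $\pi_*e(V/S;t)=t\oplus t$.
\end{enumerate}
\end{lem}

\begin{proof}
In both cases $\pi$ has fibers $\PP^1$ and a section $\sigma$. Since
$R\pi_*\calO=\calO_Y$, (K1) gives $\pi_*1=-\beta$. For a line bundle $B$ we
have $c_1(B(\sigma))=c_1(B)+(1+\beta c_1(B))\,\sigma_*1$, so
\[
\pi_*c_1(B(\sigma))=\pi_*c_1(B)+1+\beta c_1(\sigma^*B).
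\]
If $B$ is pulled back from $Y$, the right hand side is $1$. Therefore
$\pi_*c_1(A)=1$ for every line bundle $A$ of degree one on the fibers. Next let
$T_\pi$ be the relative tangent bundle and take $B=T_\pi(-\sigma)$. It has
degree one and is trivial along $\sigma$, so $\pi_*c_1(T_\pi)=2$.

(1) Put $x=c_1(V/S)$ and $y=c_1(S^\vee)$, so that $\pi_*x=\pi_*y=1$. From
$c_2(V)=x\bar y$ we get $xy=-c_2(V)(1+\beta y)$, and hence $\pi_*(xy)=0$. As
$t\oplus x=t+(1+\beta t)x$, we find
\begin{align*}
\pi_*(t\oplus x)&=-\beta t+(1+\beta t)=1,\\
\pi_*\big((t\oplus x)(u\oplus y)\big)
&=-\beta tu+u(1+\beta t)+t(1+\beta u)=t\oplus u .
\end{align*}

(2) The bundle $V/S$ is an extension of $S^\vee$ by the self-dual line bundle
$S^\perp/S$, and $T_\pi=S^\vee\otimes S^\perp/S$. So
$e(V/S;t)=t\,(t\oplus c_1(T_\pi))$, which pushes forward to
$t(-\beta t+2(1+\beta t))=t\oplus t$.
\end{proof}

\section{Residue formula for Grassmann bundles}\label{sec:res}

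\subsection{Degeneracy loci}
Let $E$ be a vector bundle of rank $N$ on a smooth variety $X$, with a flag
$0=F_0\subset F_1\subset\dots\subset F_N=E$, where $F_i$ has rank $i$. In type
A there is no further structure. In type C we have $N=2n$ and a symplectic form
on $E$. In type B we have $N=2n+1$ and a nondegenerate symmetric form. In both
of these types we require $F_i^\perp=F_{N-i}$. Let $\calG=\calG_d(E)$ be the
Grassmann bundle of rank $d$ subbundles, isotropic in types B and C, and let
$U$ be its tautological bundle.

An \emph{index set} is a sequence $p=(1\le p_1<\dots<p_d\le N)$, subject in
types B and C to $p_i+p_j\ne N+1$ for all $i\le j$. It defines the reduced
subscheme
\[
\Omega_p=\{\dim(U\cap F_{p_i})\ge i\ \text{ for }1\le i\le d\}\subset\calG .
\]
Zariski locally on $X$ the bundle, the flag and the form (up to a unit) are
trivial. Then $\Omega_p$ is the product of the base with a Schubert variety
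\cite[\S4]{BKT1}. Schubert varieties are normal \cite[Theorem 3.2.2]{BK}, so
\emph{$\Omega_p$ is irreducible and normal}.

\begin{defn}
Let $C_p$ be empty in type A. Otherwise let $C_p$ be the set of pairs $(i,j)$
with $p_i+p_j\le N$, where $i<j$ in type C and $i\le j$ in type B. Define
\[
K_p=\prod_{j=1}^d\frac{e(E/F_{p_j};t_j)}{e(U;t_j)}\cdot
\frac{\prod_{i<j}(t_j\ominus t_i)}{\prod_{(i,j)\in C_p}(t_j\oplus t_i)} ,
\]
an iterated Laurent series over $\CK^*(\calG)$.
\end{defn}

\subsection{Lowering the rank}
Suppose that $p_1=1$. Put $E'=E/F_1$ in type A and $E'=F_1^\perp/F_1$ in types
B and C, with the flag $F'_i=F_{i+1}/F_1$. The subscheme of $\calG$ on which
$F_1\subset U$ is the Grassmann bundle $\calG'=\calG_{d-1}(E')$, with
tautological bundle $U'=U/F_1$. Denote the inclusion by $\iota$. The fibers of
$\calG$ have dimension $d(N-d)$, $d(N-d)-\binom d2$ and
$d(N-d)-\binom{d+1}2$ in types A, C and B. So $\calG'$ has codimension $N-d$ in
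types A and C, and $N-d-1$ in type B. Set $a=c_1(F_1^\vee)$ and
\[
g(t)=\begin{cases}e(E/U;t)&\text{in types A and C},\\
e(E/U;t)/(t\oplus t)&\text{in type B}.\end{cases}
\]

\begin{lem}\label{lem:line}
The series $g(t)$ is a power series, and $g(a)=[\calG']$.
\end{lem}

\begin{proof}
In types A and C this is (K2), applied to the map $F_1\to E/U$.

In type B we may pull back to the torsor of splittings of
$F_{n+1}\to F_{n+1}/F_n$, and so assume that $F_{n+1}=F_n\oplus M$. The line
bundle $M$ is orthogonal to $F_1$ and the form on it is nondegenerate. Thus
$c_1(M)=0$, and $M$ meets $U$ trivially in every fiber. Hence
$W=E/(U\oplus M)$ is a vector bundle of rank $N-d-1$, and
$g(t)=e(W;t)/(2+\beta t)$ is a power series.

Let $Z$ be the zero scheme of $F_1\to W$. Let $Q\subset\PP(E)$ be the quadric
bundle and $T=Q\cap\PP(F_1\oplus M)$. On $F_1\oplus M$ the quadratic form is a
unit times the square of the $M$-coordinate. So $T$ is twice the divisor
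$\PP(F_1)$ in $\PP(F_1\oplus M)$, and the ideal of $\PP(F_1)$ in $T$ is the
conormal bundle $F_1\otimes M^\vee$. The map $\rho:\PP(U)\to Q$,
$(\ell\subset U)\mapsto\ell$, is the Grassmann bundle of $\ell^\perp/\ell$, so
it is flat. Over any test scheme, $F_1\subset U\oplus M$ holds if and only if
$U$ contains a line subbundle $\ell$ of $F_1\oplus M$, and then $\ell$ is the
projection of $F_1$ to $U$ along $M$. Therefore $\rho^{-1}(T)\cong Z$ and
$\rho^{-1}(\PP(F_1))\cong\calG'$. By flatness we obtain an exact sequence
\[
0\longrightarrow F_1\otimes M^\vee\otimes\calO_{\calG'}\longrightarrow\calO_Z
\longrightarrow\calO_{\calG'}\longrightarrow0 .
\]
Now (K2) and (K1) give $e(W;a)=[Z]=(2+\beta a)[\calG']$.
\end{proof}

\begin{lem}\label{lem:rank}
Let $p'=(p_2-1,\dots,p_d-1)$, and form $\Omega_{p'}$ and $K_{p'}$ on $\calG'$,
using the variables $t_2,\dots,t_d$. Then $[\Omega_p]=\iota_*[\Omega_{p'}]$ and
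$\Res K_p=\iota_*\Res K_{p'}$.
\end{lem}

\begin{proof}
In types B and C we have $p_j\ne N$ for all $j$. Hence
$F_{p_j}\subset F_1^\perp$, and $(1,j)\in C_p$ for all $j>1$. In type B also
$(1,1)\in C_p$. The remaining pairs of $C_p$ correspond to those of $C_{p'}$.
In all types $p'$ is an index set for $E'$ and $\iota(\Omega_{p'})=\Omega_p$,
which proves the first claim.

Since $e(E/F_1;t)/e(U;t)=e(E/U;t)/e(F_1;t)$ and $e(F_1;t)=t\ominus a$, we can
write
\[
K_p=\frac{g(t_1)}{t_1\ominus a}\,H(t_1),
\]
where $H$ collects the factors that involve $t_2,\dots,t_d$. It is a power
series in $t_1$. By (\ref{eq:cauchy}) and Lemma \ref{lem:line},
\[
\Res_{t_1}K_p=[\calG']\,H(a)=\iota_*\iota^*H(a).
\]
The substitution $t_1=a$ sends $t_j\ominus t_1$ to $e(F_1;t_j)$. On $\calG'$
this turns the denominator $e(U;t_j)$ into $e(U';t_j)$. In type A we have
$E/F_{p_j}=E'/F'_{p_j-1}$. In types B and C the denominator $t_j\oplus t_1$
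becomes $e(F_1^\vee;t_j)=e(E/F_1^\perp;t_j)$, and this turns $e(E/F_{p_j};t_j)$
into $e(F_1^\perp/F_{p_j};t_j)=e(E'/F'_{p_j-1};t_j)$. Thus
$\iota^*H(a)=K_{p'}$.
\end{proof}

\subsection{Moving the flag}
Suppose that $p_1>1$. Put $m=p_1-1$, unless we are in type B and $p_1=n+2$, in
which case put $m=n$. There are three cases.
\begin{itemize}
\item[(a)] $m=p_1-1$, and (b) does not hold.
\item[(b)] $m=p_1-1$, the type is B or C, and $p_j=N+1-m$ for some $j>1$.
\item[(c)] The type is B and $p_1=n+2$.
\end{itemize}
Define $p'$ by replacing $p_1$ with $m$ and, in case (b), also $p_j$ with
$p_j-1=N-m$. The number $m$ does not occur in $p$. In types B and C neither
does $N-m$, which is $N+1-p_1$ or $n+1$. So $p'$ is strictly increasing. It is
an index set, because in types B and C it is the image of $p$ under a
permutation commuting with $i\mapsto N+1-i$.

Let $V=F_{p_1}/F_{m-1}$. In cases (a) and (b) it has rank $2$, and we set
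$X'=\PP(V)$. In case (c) it is orthogonal of rank $3$, and we let $X'$ be its
conic bundle of isotropic lines. The line $F_m/F_{m-1}$ gives a section of
$X'\to X$. Let $S\subset V$ be the tautological line, and define a flag
$F'_\bullet$ of $E$ on $X'$ as follows. The bundle $F'_m$ is the preimage of
$S$ in $F_{p_1}$. In types B and C, $F'_{N-m}=(F'_m)^\perp$. All other members
are those of $F_\bullet$. This is a flag of the same type. Form $\Omega_{p'}$
and $K_{p'}$ with respect to $F'_\bullet$ on $\calG\times_XX'$, and let $\pi$
be the projection to $\calG$. Note that $F'_{p'_i}=F_{p_i}$ whenever
$p'_i=p_i$, and that $F'_{p'_i}\subset F_{p_i}$ for all $i$.

\begin{lem}\label{lem:movegeom}
We have $[\Omega_p]=\pi_*[\Omega_{p'}]$.
\end{lem}

\begin{proof}
The inclusions $F'_{p'_i}\subset F_{p_i}$ show that $\pi$ maps $\Omega_{p'}$
into $\Omega_p$. Consider the open subset of $\Omega_p$ on which
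$U\cap F_{p_1-1}=0$. It is not empty, since it contains the coordinate subspace
indexed by $p$. For $U$ in this subset, $\ell=U\cap F_{p_1}$ is a line, and a
point of $\Omega_{p'}$ over $U$ must have $F'_m=F_{m-1}\oplus\ell$. Conversely,
this choice is a point of $X'$, as $\ell$ is isotropic in case (c). It
satisfies the first condition for $\Omega_{p'}$. In case (b) it also satisfies
the $j$-th, because $U\subset\ell^\perp$ gives
\[
U\cap F_{p_j}=U\cap F_{m-1}^\perp\subset(F_{m-1}\oplus\ell)^\perp=F'_{N-m}.
\]
The other conditions are unchanged. So $\Omega_{p'}\to\Omega_p$ is bijective
over a dense open set, and in characteristic zero it is birational.

Since $\Omega_p$ is normal, $\pi_*\calO_{\Omega_{p'}}=\calO_{\Omega_p}$. The
fibers of $\pi$ are lines, so $R^i\pi_*$ vanishes on coherent sheaves for
$i\ge2$. Hence $R^1\pi_*\calO_{\Omega_{p'}}$ is a quotient of
$R^1\pi_*\calO_{\calG\times_XX'}=0$. The lemma follows from (K1).
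\end{proof}

\begin{lem}\label{lem:movealg}
We have $K_p=\pi_*K_{p'}$.
\end{lem}

\begin{proof}
We first compare $C_{p'}$ with $C_p$ in types B and C. In cases (a) and (b)
each entry of $p$ drops by at most one, and no sum of two entries is $N+1$. So
a pair enters $C_{p'}$ exactly when its sum is $N+2$ and both of its entries
drop. This happens for $(1,j)$ in case (b). It never happens for a diagonal
pair, since these occur only when $N$ is odd. In case (c), $C_p$ is empty and
$C_{p'}=\{(1,1)\}$.

Next, $F_{p_1}/F'_m=V/S$, and in case (b)
$F_{p_j}/F'_{N-m}=F_{m-1}^\perp/(F'_m)^\perp=S^\vee$. Therefore
$K_{p'}=\theta\cdot\pi^*K_p$, where in the three cases $\theta$ equals
\[
\text{(a)}\ \ e(V/S;t_1),\qquad
\text{(b)}\ \ \frac{e(V/S;t_1)\,e(S^\vee;t_j)}{t_1\oplus t_j},\qquad
\text{(c)}\ \ \frac{e(V/S;t_1)}{t_1\oplus t_1}.
\]
By Lemma \ref{lem:P1}, $\pi_*\theta=1$ in each case.
\end{proof}

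\subsection{The residue formula}
\begin{thm}\label{thm:res}
For every index set $p$ we have $[\Omega_p]=\Res K_p$ in $\CK^*(\calG)$.
\end{thm}

\begin{proof}
We use induction on $p_1+\dots+p_d$, for all $X$, $E$ and $F_\bullet$ at once.
If $d=0$, both sides are $1$. If $p_1=1$, apply Lemma \ref{lem:rank}. If
$p_1>1$, Lemmas \ref{lem:movegeom} and \ref{lem:movealg} give
\[
[\Omega_p]=\pi_*[\Omega_{p'}]=\pi_*\Res K_{p'}=\Res K_p .\qedhere
\]
\end{proof}

\begin{example}
In type C with $N=4$ and $d=2$, the Schubert divisor has $p=(2,4)$, and the
induction runs through $(2,4),\,(1,3),\,(2),\,(1),\,\varnothing$. The first
step is case (b) and creates the denominator $t_1\oplus t_2$. In the second
step that denominator cuts $E$ down to $F_1^\perp$.
\end{example}

\section{Determinantal and Pfaffian formulas}\label{sec:formulas}

It remains to rewrite Theorem \ref{thm:res} in the notation of \cite{HIMN}.

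\subsection{Partitions and characteristic indices}
In type A, let $\lambda=(\lambda_1,\dots,\lambda_d)$ be a partition with
$\lambda_1\le N-d$. Put $F^\ell=F_{N-\ell}$, $\chi_j=\lambda_j+d-j$ and
$C(\lambda)=\varnothing$.

In types B and C, put $k=n-d$. For $-n\le\ell\le n$ let $F^\ell=F_{n-\ell}$,
except that $F^\ell=F_{n+1-\ell}$ in type B when $\ell<0$. Let
$\lambda=(\lambda_1,\dots,\lambda_d)$ be a partition with $\lambda_1\le n+k$
which is \emph{$k$-strict}, meaning that no part greater than $k$ is repeated.
Set
\begin{gather*}
C(\lambda)=\{(i,j)\mid i<j,\ \lambda_i+\lambda_j>2k+j-i\},\\
\gamma_j=\#\{i\mid(i,j)\in C(\lambda)\},\qquad\chi_j=\lambda_j-k-j+\gamma_j .
\end{gather*}

In all types, $\Omega_\lambda$ is the locus where
$\dim(U\cap F^{\chi_j})\ge j$ for every $j$ with $\lambda_j>0$. Let $p_j$ be
the rank of $F^{\chi_j}$, for $1\le j\le d$. We use the standard dictionary
between the two indexings of Schubert varieties (\cite[\S4]{BKT1},
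\cite[\S3]{IM}; in type A it is immediate). It says that $p$ is an index set,
that $\Omega_\lambda=\Omega_p$, and that in types B and C a pair $i<j$ lies in
$C(\lambda)$ if and only if $\chi_i+\chi_j\ge0$, or equivalently
$p_i+p_j\le N$. Thus $C_p$ consists of $C(\lambda)$ and, in type B, the pairs
$(j,j)$ with $\chi_j\ge0$. Substituting the value of $p_j$ gives, in every
type,
\begin{equation}\label{eq:lambda}
\lambda_j=N-d+j-p_j-\#\{i\mid(i,j)\in C_p\}.
\end{equation}

\subsection{Umbral form of the residue}
The class $\scS_m(U^\vee-(E/F^\ell)^\vee)$ is denoted by $\scA^{(\ell)}_m$ in
type A, by $\scC^{(\ell)}_m$ in type C, and by $\scB^{(\ell)}_m$ in type B if
$\ell<0$. In type B with $\ell\ge0$ we set
\[
\scB^{(\ell)}_m=\frac12\sum_{s\ge0}\Big(\frac{-\beta}2\Big)^s
\scS_{m+s}(U^\vee-(E/F^\ell)^\vee),
\]
which divides the generating function (\ref{eq:segre}) by $2+\beta u^{-1}$.
Let $\scX$ stand for $\scA$, $\scB$ or $\scC$ according to the type. For an
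iterated Laurent series $f$ in $t_1,\dots,t_r$, let $\phi_r(f)$ be the result
of the substitution
\[
t_1^{s_1}\cdots t_r^{s_r}\longmapsto
\scX^{(\chi_1)}_{s_1}\cdots\scX^{(\chi_r)}_{s_r}.
\]
It is the constant term of $f\cdot\prod_{j\le r}\sum_m\scX_m^{(\chi_j)}t_j^{-m}$,
and in particular a finite sum. Put $\Delta_r=\{(i,j)\mid1\le i<j\le r\}$.

\begin{prop}\label{prop:umbral}
Let $r\le d$ be at least the length of $\lambda$. Then
\begin{equation}\label{eq:umbral}
[\Omega_\lambda]=\phi_r\bigg(t_1^{\lambda_1}\cdots t_r^{\lambda_r}\,
\frac{\prod_{(i,j)\in\Delta_r}(1-\bar t_i/\bar t_j)}
{\prod_{(i,j)\in C(\lambda)\cap\Delta_r}(1-t_i/\bar t_j)}\bigg).
\end{equation}
\end{prop}

\begin{proof}
First let $r=d$. By Theorem \ref{thm:res}, $[\Omega_\lambda]$ is the constant
term of $K_p\prod_jt_j/(1+\beta t_j)$. By (\ref{eq:segre}) and (\ref{eq:e}),
\[
\frac{e(E/F_{p_j};t_j)}{(1+\beta t_j)\,e(U;t_j)}
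=t_j^{N-p_j-d}\sum_m\scS_m(U^\vee-(E/F_{p_j})^\vee)\,t_j^{-m}.
\]
Moreover $t_j\ominus t_i=t_j(1-\bar t_i/\bar t_j)$ and
$t_j\oplus t_i=t_j(1-t_i/\bar t_j)$. A diagonal pair contributes the
denominator $t_j(2+\beta t_j)$, whose second factor converts the Segre classes
into $\scB^{(\chi_j)}_m$. The powers of $t_j$ taken out of these factors add up
to (\ref{eq:lambda}). This proves the case $r=d$.

Now suppose that $\lambda_r=0$. We show that the right hand side of
(\ref{eq:umbral}) does not change when $r$ is replaced by $r-1$. The variable
$t_r$ occurs only through $z=-1/\bar t_r=t_r^{-1}+\beta$, in the factors
$1+\bar t_iz$ and $(1+t_iz)^{-1}$. So the coefficient of each monomial in
$t_1,\dots,t_{r-1}$ is a polynomial in $z$. In type B we have $\chi_r<0$, so in
every type (\ref{eq:negative}) gives $\scX^{(\chi_r)}_{-m}=(-\beta)^m$ for
$m\ge0$. Hence the substitution in $t_r$ sets $z=0$, which deletes these
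factors.
\end{proof}

\subsection{Main theorem for type A}
\begin{thm}\label{thm:A}
In type A, formula {\rm(\ref{eq:introA})} holds in $\CK^*(\calG)$.
\end{thm}

\begin{proof}
Apply Vandermonde's identity to the elements $-\bar t_i=t_i/(1+\beta t_i)$. It
gives
\[
t_1^{\lambda_1}\cdots t_d^{\lambda_d}\prod_{i<j}(1-\bar t_i/\bar t_j)
=\det\big(t_i^{\lambda_i+j-i}(1+\beta t_i)^{i-j}\big)_{1\le i,j\le d}.
\]
Row $i$ involves only $t_i$, so the substitution $\phi_d$ can be made entry by
entry. Now use Proposition \ref{prop:umbral} with $r=d$.
\end{proof}

\subsection{Main theorem for types C and B}
Fix $r$ as in Proposition \ref{prop:umbral}, for instance the length of
$\lambda$. Let $r'$ be the even number among $r$ and $r+1$, and put
$D(\lambda)_r=\Delta_r\setminus C(\lambda)$. For $I\subset D(\lambda)_r$ set
\[
c_j^I=\#\{i\mid(i,j)\in I\},\qquad d_i^I=\#\{j\mid(i,j)\in I\}-c_i^I .
\]
Define $f^{i,I}_p$ and $f^{ij,I}_{pq}$ in $\ZZ[\beta]$ by the expansions
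\begin{align*}
F_i^I&=(1+\beta t_i)^{c_i^I+i+1-r'}=\sum_{p\ge0}f^{i,I}_pt_i^p,\\
F_{ij}^I&=F_i^I\,(1+\beta t_j)^{c_j^I+j-r'}\,
\frac{1-\bar t_i/\bar t_j}{1-t_i/\bar t_j}
=\sum_{p\ge0,\ p+q\ge0}f^{ij,I}_{pq}t_i^pt_j^q\qquad(i<j).
\end{align*}

\begin{thm}\label{thm:BC}
In type C, with $\scX=\scC$ and integer coefficients, and in type B, with
$\scX=\scB$ and $2$ inverted, we have
\[
[\Omega_\lambda]=\sum_{I\subset D(\lambda)_r}\Pf\Big(\sum_{p\ge0,\ p+q\ge0}
f^{ij,I}_{pq}\,\scX^{(\chi_i)}_{\lambda_i+d_i^I+p}\,
\scX^{(\chi_j)}_{\lambda_j+d_j^I+q}\Big)_{1\le i<j\le r'} .
\]
For odd $r$, the entry in position $(i,r+1)$ is understood to be
$\sum_{p\ge0}f^{i,I}_p\scX^{(\chi_i)}_{\lambda_i+d_i^I+p}$.
\end{thm}

\begin{proof}
Schur's identity \cite{Schur} (see also \cite{Knuth}) states that for even $r'$
\[
\prod_{1\le i<j\le r'}z_{ij}=\Pf(z_{ij})_{1\le i<j\le r'},\qquad
z_{ij}=\frac{x_i-x_j}{x_i+x_j}.
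\]
Take $x_i=2t_i^{-1}+\beta$ for $i\le r$, and $x_{r+1}=-\beta$ if $r$ is odd.
Then
\[
z_{ij}=\frac{t_j-t_i}{t_i\oplus t_j}
=(1+\beta t_i)\frac{1-\bar t_i/\bar t_j}{1-t_i/\bar t_j}\quad(j\le r),\qquad
z_{i,r+1}=1+\beta t_i .
\]
The denominators are units in $\ZZ[\beta]((t_r))\cdots((t_1))$, so the identity
holds in that ring. Since $-t_i/\bar t_j=t_it_j^{-1}(1+\beta t_j)$, we also
have
\[
\prod_{(i,j)\in D(\lambda)_r}(1-t_i/\bar t_j)
=\sum_{I\subset D(\lambda)_r}\ \prod_{i=1}^rt_i^{d_i^I}(1+\beta t_i)^{c_i^I}.
\]
Multiply the numerator and the denominator in (\ref{eq:umbral}) by this
product. The argument of $\phi_r$ becomes
\[
\sum_Iw_1^I\cdots w_{r'}^I\prod_{1\le i<j\le r'}z_{ij}
=\sum_I\Pf(w_i^Iw_j^Iz_{ij})_{1\le i<j\le r'},
\]
where $w_i^I=t_i^{\lambda_i+d_i^I}(1+\beta t_i)^{c_i^I+i-r'}$ for $i\le r$, and
$w_{r+1}^I=1$. The entry $w_i^Iw_j^Iz_{ij}$ equals
$t_i^{\lambda_i+d_i^I}t_j^{\lambda_j+d_j^I}F_{ij}^I$ for $j\le r$, and
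$t_i^{\lambda_i+d_i^I}F_i^I$ for $j=r+1$. In each term of a Pfaffian every
variable belongs to exactly one entry. So the substitution $\phi_r$ can be made
entry by entry, and Proposition \ref{prop:umbral} gives the theorem.
\end{proof}

\begin{rem}
For odd $r$, the paper \cite{HIMN} also writes the last column by the general
expression, with $\lambda_{r+1}=0$. If $r=d$, this requires the convention
$\scX^{(-n-1)}_{-m}=(-\beta)^m$ for $m\ge0$. The second half of the proof of
Proposition \ref{prop:umbral} uses only these values. It reduces $F^I_{i,r+1}$
to $F_i^I$, so the two descriptions of the column agree. It also shows that $r$
may be replaced by $r+1$ in Theorem \ref{thm:BC}, even when $r=d$. This gives
the sum over $I\subset D(\lambda)_{r'}$ displayed in the introduction of
\cite{HIMN}. Finally, setting $\beta=-1$ in Theorems \ref{thm:A} and
\ref{thm:BC} gives the formulas for $[\calO_{\Omega_\lambda}]$ in the
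Grothendieck ring.
\end{rem}

\end{document}
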